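\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\bCP}{\overline{\bC P}{}^2}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[Brieskorn Spheres and the Fox--Milnor Condition]
{Cyclic Actions on Brieskorn Spheres and the Fox--Milnor Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without gauge theory, of the theorem of Anvari and
Hambleton that a non-free standard cyclic action on a Brieskorn homology
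sphere has no smooth extension over a contractible $4$-manifold. An extension
would produce a slice disk for a singular fibre, but this fibre has the
Alexander polynomial of a torus knot. The argument also applies to locally
linear actions and to mod $p$ acyclic $4$-manifolds. The free case, which
Anvari and Hambleton quote from an earlier paper, is not reproved.
\end{abstract}

\maketitle

\section{Introduction}

Edmonds asked whether periodic actions on Brieskorn spheres can be extended
smoothly over contractible $4$-manifolds. Anvari and Hambleton treated free
actions in \cite{AH16} and non-free actions in \cite{AH21}, both times by means
of equivariant Yang--Mills moduli spaces. In this note we obtain the result of
the second paper, in a stronger form, from Smith theory and the Alexander
polynomial.

Throughout, $a,b,c>1$ are pairwise coprime, and $4$-manifolds are compact. The
Seifert fibration of the homology sphere $\Sigma(a,b,c)$ comes from a circle
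action, and the actions of the finite subgroups of this circle are called
\emph{standard}.

\begin{thma}
A non-free standard cyclic action on $\Sigma(a,b,c)$ has no smooth, or even
locally linear, extension over any acyclic $4$-manifold with boundary
$\Sigma(a,b,c)$. In particular, it has none over a contractible $4$-manifold.
\end{thma}

\begin{remark}
The statement of \cite[Theorem A]{AH21} also includes free actions. They are
covered there by quoting \cite[Theorem A]{AH16}, which asserts that a free cyclic
action on $\Sigma(a,b,c)$ has no smooth extension over a contractible
$4$-manifold. Theorem A replaces the entire argument given in \cite{AH21}, and
together with the same quotation it yields the same statement. We do not have a
new proof of the free case, and Section~\ref{sec:free} gives reasons for caution
about the published ones. Our proof of Theorem A does not depend on them.
\end{remark}

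\begin{remark}
The ingredients of the proof are known. For the involution on $\Sigma(2,b,c)$,
Anvari and Hambleton note in \cite[\S 2]{AH21} that the fixed disk of an
extension would project to a slice disk for a torus knot. The closest earlier
result is due to Lidman and Tweedy \cite[Theorem 1.6]{LT}. They combined a
formula of Eisenbud and Neumann \cite{EN} with the Fox--Milnor condition
\cite{FM} to show that no fibre of a Seifert homology sphere, except the unknot
in $S^3$, is topologically slice in an acyclic $4$-manifold. The point of this
note is that such a statement, applied to the fixed disk itself, settles every
non-free action. We have not seen this observed before. We prove the
non-sliceness directly, using the roots of the Alexander polynomial where
\cite{LT} uses its coefficients, so that rational homology balls are covered
too.

Baraglia and Hekmati \cite[Theorem 1.11]{BH} used equivariant
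Seiberg--Witten--Floer cohomology to exclude smooth extensions of non-free
$\cy p$-actions over mod $p$ acyclic $4$-manifolds, assuming an inequality
between ranks of Heegaard Floer groups. Theorem~\ref{thm:general} and
Remark~\ref{rem:more} show that this assumption is not needed.
\end{remark}

In Section~\ref{sec:background} we show that the Alexander polynomial of a
singular fibre has a simple root on the unit circle. In Section~\ref{sec:FM} we
show that this cannot happen for a slice knot. Theorem A follows in
Section~\ref{sec:proof}. The last section, which is not part of the proof,
contains two examples bearing on the free case.

\section{Background}\label{sec:background}

We use the model
\[
\Sigma=\Sigma(a,b,c)=\{z\in S^5\subset\bC^3 \mid z_1^a+z_2^b+z_3^c=0\},
\]
on which $u\in S^1$ acts by $(u^{bc}z_1,u^{ac}z_2,u^{ab}z_3)$. The non-trivial
isotropy groups have orders $a$, $b$ and $c$. If a prime $p$ divides $a$, then
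the fixed set of $\cy p\subset S^1$ is the singular fibre
\[
K_a=\Sigma\cap\{z_1=0\}.
\]
We need three classical facts.

\begin{enumerate}
\item If $\cy p$ acts on a compact manifold with the mod $p$ homology of a
point, then the fixed set has the mod $p$ \v{C}ech cohomology of a point
(P.~A.~Smith; see \cite[Chapter III]{Bredon}).

\item The manifold $\Sigma$ is the $a$-fold cyclic cover of $S^3$ branched along
the torus knot $T(b,c)$, and $K_a$ is the preimage of the branch set
\cite[Lemma 1.1]{Milnor75}.

\item Let $K$ be a knot in an integral homology sphere, with exterior $X$ and
infinite cyclic cover $\widetilde X$. Then $H_*(\widetilde X;\bQ)$ is finite
dimensional and vanishes above degree $1$. The Alexander polynomial $\Delta_K$
is, up to a unit of $\bQ[t^{\pm1}]$, the characteristic polynomial of the
generating deck transformation on $H_1(\widetilde X;\bQ)$. We have
$\Delta_K(1)\neq0$, and
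\[
\Delta_{T(b,c)}(t)=\frac{(t^{bc}-1)(t-1)}{(t^b-1)(t^c-1)}
\]
(see \cite{Milnor68}, \cite{Rolfsen}).
\end{enumerate}

The next lemma is a special case of the formula of Eisenbud and Neumann.

\begin{lemma}\label{lem:root}
The knots $K_a\subset\Sigma$ and $T(b,c)\subset S^3$ have the same Alexander
polynomial. In particular, $e^{2\pi i/(bc)}$ is a simple root of $\Delta_{K_a}$.
\end{lemma}

\begin{proof}
By (2), the exterior of $K_a$ is the $a$-fold cyclic cover of the exterior of
$T(b,c)$. The two exteriors therefore have the same infinite cyclic cover, and
if $h$ generates the deck group for $T(b,c)$, then $h^a$ generates it for $K_a$.
By (3), the eigenvalues of $h$ on $H_1$ are the $bc$-th roots of unity $\omega$
with $\omega^b\ne1$ and $\omega^c\ne1$, each occurring once. Since $a$ is prime
to $bc$, the map $\omega\mapsto\omega^a$ permutes this set.
\end{proof}

\section{The Fox--Milnor Condition}\label{sec:FM}

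We need the following form of the theorem of Fox and Milnor \cite{FM}; for
rational homology balls compare Cha \cite{Cha}. For completeness we include the
proof, which is Milnor's duality argument \cite{Milnor62}. In the topological
category, the tubular neighbourhood used below is provided by
\cite[\S 9.3]{FQ}, and the finiteness and duality properties of compact
manifolds are reviewed in \cite{FNOP}.

\begin{proposition}\label{prop:FM}
Let $W$ be a rationally acyclic $4$-manifold whose boundary is an integral
homology sphere. If a knot $K\subset\partial W$ bounds a properly embedded,
locally flat disk $D\subset W$, then each root of $\Delta_K$ on the unit circle
has even multiplicity.
\end{proposition}

\begin{proof}
Note that $W$ is orientable, since $H_4(W,\partial W;\bQ)\cong\bQ$. Let $E$ be
the closure of the complement of a tubular neighbourhood $D\times D^2$ of $D$.
Then $\partial E=X\cup V$, where $X$ is the exterior of $K$ and
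$V=D\times S^1$. By excision,
\[
H_*(E,V;\bQ)\cong H_*(W,D\times D^2;\bQ)=0 .
\]
Hence the meridian of $K$ has infinite order in $H_1(E;\bZ)$, and some
homomorphism $H_1(E;\bZ)\to\bZ$ takes it to an integer $n>0$. Let
$\Lambda=\bQ[t^{\pm1}]$, and write $H_*(-;\Lambda)$ for the rational homology of
preimages in the corresponding $\bZ$-cover of $E$. These are finitely generated
modules over the principal ideal domain $\Lambda$.

The exact sequence
\[
H_i(E,V;\Lambda)\xrightarrow{\ t-1\ }H_i(E,V;\Lambda)\longrightarrow
H_i(E,V;\bQ)=0
\]
shows that $H_*(E,V;\Lambda)$ has no free summand, so it is finite dimensional
over $\bQ$. Next, $H_*(V;\Lambda)=\Lambda/(t^n-1)$ is concentrated in degree
$0$. Finally, the preimage of $X$ consists of $n$ copies of $\widetilde X$,
permuted cyclically by $t$. Thus $t$ has characteristic polynomial $t^n-1$ on
$H_0(X;\Lambda)$ and $\Delta_K(t^n)$ on $H_1(X;\Lambda)$. By exactness,
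$H_*(E;\Lambda)$ and $H_*(E,X;\Lambda)$ are also finite dimensional.

Let $\omega$ be a root of $\Delta_K$ of multiplicity $m$, with $|\omega|=1$, and
choose $\lambda$ with $\lambda^n=\omega$. For each of the spaces and pairs
above, put
\[
\chi_\lambda(-)=\sum_i(-1)^i\bigl(\text{algebraic multiplicity of $\lambda$ for
$t$ on }H_i(-;\Lambda)\bigr).
\]
This is additive in the exact sequence of a pair. As $\omega\neq1$, we have
$\chi_\lambda(V)=0$ and $\chi_\lambda(X)=-m$.

Poincar\'e--Lefschetz duality and the universal coefficient theorem, applied to
these torsion modules, give
\[
\overline{H_i(E,X;\Lambda)}\cong
\Ext^1_\Lambda\bigl(H_{3-i}(E,V;\Lambda),\Lambda\bigr)\cong
H_{3-i}(E,V;\Lambda),
\]
where the bar replaces $t$ by $t^{-1}$. The eigenvalues $\lambda$ and
$\lambda^{-1}=\bar\lambda$ of a rational matrix have the same multiplicity, so
$\chi_\lambda(E,X)=-\chi_\lambda(E,V)=-\chi_\lambda(E)$. Therefore
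\[
-m=\chi_\lambda(X)=\chi_\lambda(E)-\chi_\lambda(E,X)=2\chi_\lambda(E).
\qedhere
\]
\end{proof}

\section{The Proof of Theorem A}\label{sec:proof}

A finite subgroup of $S^1$ which does not act freely on $\Sigma(a,b,c)$ contains
$\cy p$ for some prime $p$ dividing $abc$. Since smooth actions are locally
linear, Theorem A is a consequence of the next result.

\begin{theorem}\label{thm:general}
Let $p$ be a prime dividing $abc$, and let $W$ be a topological $4$-manifold
with $\partial W=\Sigma(a,b,c)$ and $\widetilde H_*(W;\cy p)=0$. Then the
standard $\cy p$-action has no locally linear extension over $W$.
\end{theorem}

\begin{proof}
We may assume that $p$ divides $a$. The fixed set $D$ of a locally linear
extension is a compact, locally flat submanifold of $W$ with
$\partial D=D\cap\partial W=K_a$. By Smith's theorem (1), it is connected and
has Euler characteristic $1$, so it is a $2$-disk. The homology of $W$ is
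finitely generated, so $W$ is rationally acyclic. By
Proposition~\ref{prop:FM}, the polynomial $\Delta_{K_a}$ has no simple root on
the unit circle. This contradicts Lemma~\ref{lem:root}.
\end{proof}

This contains \cite[Theorem 4.3]{AH21}, where it is assumed in addition that the
action is smooth, that $W$ is acyclic over $\bZ$, that $\pi_1(W)$ is normally
generated by the boundary, and that $p^2$ does not divide the order of the fixed
fibre.

\begin{example}
The standard involution on $\Sigma(3,4,5)$, which is the running example in
\cite{AH21}, fixes the fibre of order $4$. The Alexander polynomial of this
fibre is the cyclotomic polynomial
\[
\Delta_{T(3,5)}(t)=t^8-t^7+t^5-t^4+t^3-t+1 .
\]
Its roots are simple and lie on the unit circle, so the fibre bounds no disk
which an extension could fix.
\end{example}

\begin{remark}\label{rem:more}
Theorem~\ref{thm:general} holds for every Seifert homology sphere
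$\Sigma(a_1,\dots,a_r)$ with $r\ge3$ and all $a_i>1$. If $p$ divides $a_1$, then
the fixed set of $\cy p$ is the fibre $K$ of order $a_1$. With
$\alpha=a_2\cdots a_r$, the formula of Eisenbud and Neumann (\cite{EN}; see
\cite[\S 5]{LT}) reads
\[
\Delta_K(t)=\frac{(t-1)(t^{\alpha}-1)^{r-2}}{\prod_{i=2}^r(t^{\alpha/a_i}-1)} .
\]
A primitive $a_2a_3$-th root of unity is a zero of $t^{\alpha/a_i}-1$ exactly
when $i\geq4$. It is therefore a root of $\Delta_K$ of multiplicity
$(r-2)-(r-3)=1$, and the proof above applies unchanged.
\end{remark}

\section{Remarks on Free Actions}\label{sec:free}

No argument valid for locally linear actions can handle the free case, because
some free standard actions do extend locally linearly \cite[Theorem B]{AH16}.
Proofs of the smooth statement are given in \cite[Theorem A]{AH16} and
\cite[Corollary 1.7]{BH}. A reader who relies on them should be aware of the
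following two examples. Neither is a counterexample to the statement itself.

\begin{example}
Let $u\in S^1$ act on $\bCP$ by $[z_0:uz_1:u^{-1}z_2]$. The coordinates
$(z_1/z_0,\ \overline{z_2/z_0})$ are positively oriented, and in them the action
is scalar multiplication. Blow up the origin of this chart. For every prime $p$
we get a smooth, homologically trivial $\cy p$-action on $\bCP\#\bCP$ which
fixes the exceptional sphere $F_1$. The proper transforms $F_2,F_3$ of the two
coordinate lines are disjoint invariant spheres. In a diagonal basis,
\[
[F_1]=e_1,\qquad [F_2]=e_2-e_1,\qquad [F_3]=-e_2-e_1 .
\]
Thus $[F_1]^2=-1$, $[F_2]\cdot[F_3]=0$ and
$[F_1]\cdot[F_2]=[F_1]\cdot[F_3]=1$. This is the configuration which
\cite[Corollary 3.2]{AH21} asserts to be impossible. Moreover, for any choice of
signs of the basis vectors, one of $[F_2]$, $[F_3]$ has coefficients of both
signs, contrary to \cite[Theorem 3.9]{AH16}. These two statements underlie the
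non-extension proofs in those papers.
\end{example}

\begin{example}
The standard free $\cy3$-action on $\Sigma(2,5,11)$ extends smoothly over a
simply connected $4$-manifold with intersection form $3\langle 1\rangle$,
permuting the three summands. To see this, let $\cy3$ act on $S^3\subset\bC^2$
by scalars, and project the invariant curves
\[
\{(u^2,\,(1-s)u^5+su^{-1}) \mid u\in S^1\},\qquad 0\le s\le1,
\]
radially to $S^3$. They deform $T(2,5)$ into the unknot $T(2,-1)$ through one
free orbit of three positive-to-negative crossing changes, at $s=1/2$. Hence
$T(2,5)$ is obtained equivariantly from this unknot by $+1$ surgery on three
crossing circles, with all linking numbers zero. Each of the two knots is an
orbit of a circle action containing $\cy3$. So $-1$ surgery on $T(2,5)$ gives
$\Sigma(2,5,11)$ with its standard action, and $-1$ surgery on $T(2,-1)$ gives
$S^3$ with a linear action. Now attach $2$-handles to $B^4$ along the crossing
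circles.

The characteristic vector $(1,1,1)$ is invariant. The equivariant Fr{\o}yshov
inequality, used as in the proof of \cite[Proposition 1.12]{BH}, then gives
$\delta^{(3)}_\infty\le\delta^{(3)}_0\le0$ for $\Sigma(2,5,11)$. However, the
free case is deduced in \cite{BH} from their Corollary 1.6, which gives
$\delta^{(3)}_\infty>0$ here. We have not been able to reconcile the two.
\end{example}

\end{document}
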